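\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the precise regularity of the Lyapunov exponent]
{A short proof of the precise regularity of the Lyapunov exponent for
cos-type quasiperiodic Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Ge and Wang determined the regularity of the Lyapunov exponent for
Schr\"odinger cocycles with a $C^2$ cos-type potential, a Diophantine frequency
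and a large coupling. It is absolutely $\frac12$-H\"older continuous, its local
exponent is $\frac12$ at the endpoints of spectral gaps, and every local
exponent in $(\frac12,1)$ occurs. We give a short proof of their whole theorem,
including the underlying induction and the density of the gaps. The operator is
reduced by congruences to a single convex function on an arc, and the
integrated density of states is read off from the two zeros of that function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R/\Z$. This paper is about the operators
\[
(H_{\lambda v,\alpha,x}u)_n=u_{n+1}+u_{n-1}+\lambda v(x+n\alpha)u_n,
\qquad u\in\ell^2(\Z),
\]
with potential $v\in C^2(\T,\R)$, coupling $\lambda>0$, phase $x\in\T$ and
irrational frequency $\alpha$. Their spectrum $\Sigma^\lambda$ does not depend
on $x$. The Lyapunov exponent (LE) of the associated Schr\"odinger cocycle is
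\[
L(E)=\lim_{n\to\infty}\frac1n\int_\T
\log\|A_E(x+(n-1)\alpha)\cdots A_E(x)\|\,dx,\qquad
A_E(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix}.
\]

For analytic potentials with positive LE, H\"older continuity of $L$ goes back
to Goldstein and Schlag \cite{GS}, who used a large deviation theorem and the
Avalanche Principle. For the almost Mathieu operator, Bourgain \cite{Bo} reached
every exponent below $\frac12$ at large coupling, and Avila and Jitomirskaya
\cite{AJ} reached $\frac12$ at noncritical coupling. Xu, Ge and Wang \cite{XGW}
obtained a much finer description, under a geometric assumption on $v$ in place
of analyticity. Our purpose is to prove their theorem by a simpler method.

\subsection{Main results}

We say that $v\in C^2(\T,\R)$ is of \emph{cos-type} if it has exactly two
critical points and both are non-degenerate. We say that $\alpha$ is
\emph{Diophantine} if, for some $\gamma>0$ and $\tau\ge1$,
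\begin{equation}\label{DC}
\|k\alpha\|_\T\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z\setminus\{0\}.
\end{equation}
A \emph{gap} is a connected component of the complement of the spectrum. The two
unbounded components are included.

\begin{theorem}[Xu--Ge--Wang \cite{XGW}]\label{main}
Let $\alpha$ be Diophantine and $v$ be of cos-type. There are $\lambda_1$ and
$C$, depending only on $\alpha$ and $v$, such that the following hold for every
$\lambda>\lambda_1$.
\begin{enumerate}
\item $L$ is absolutely $\frac12$-H\"older continuous: for every finite family
of disjoint intervals $(a_i,b_i)\subset\R$,
\[
\sum_i|L(a_i)-L(b_i)|\le C\lambda^{-1/2}\Big(\sum_i|a_i-b_i|\Big)^{1/2}.
\]
In particular $L$ is $\frac12$-H\"older continuous and absolutely continuous.
\item The endpoints of gaps are dense in $\Sigma^\lambda$. For each endpoint
$E_0$ there is $c>0$ such that $L(E)-L(E_0)\ge c|E-E_0|^{1/2}$ for all $E$ in
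the gap close enough to $E_0$.
\item $L$ is differentiable almost everywhere, and
$\mathrm{Leb}\{E\in\R:|L'(E)|>M\}\le C\lambda^{-1}M^{-2}$ for all $M>0$.
\item For every $\beta\in(\frac12,1)$ there is $E'\in\Sigma^\lambda$ with
\[
\liminf_{E\to E'}\frac{\log|L(E)-L(E')|}{\log|E-E'|}=\beta .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark (a):} No earlier result on cos-type potentials is used.
The results we quote are the classical facts listed in
Section~\ref{classical}. In particular, the density of the gaps, which
\cite{XGW} takes from \cite{WZ2}, is proved here.

\smallskip
\noindent\textbf{Remark (b):} The proof also shows that all gaps allowed by gap
labelling are open, that the spectrum is homogeneous, and that the integrated
density of states (IDS) is absolutely continuous. These three results are due to
Ge, Wang and Xu \cite{GWX}.

\subsection{Remarks on earlier work on cos-type potentials}

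The model was introduced by Sinai \cite{Si}, who observed that resonances open
gaps, and, for even $v$, by Fr\"ohlich, Spencer and Wittwer \cite{FSW}. Two
inductive methods have been developed for it.

The first follows the most contracted directions of the transfer matrices. With
it, Wang and Zhang proved positivity and weak H\"older continuity of the LE
\cite{WZ1} and Cantor spectrum \cite{WZ2}, and Liang, Wang and You proved
H\"older continuity \cite{LWY}. The proof of Theorem~\ref{main} in \cite{XGW}
combines a refinement of this induction with large deviations, the Avalanche
Principle and a long analysis of the derivative of the finite-scale LE. The paper
\cite{GWX} rests on the same induction. The exponent $\frac12$ at the bottom of
the spectrum was found by Figueras and Timoudas \cite{FT}.

The second method follows eigenvalues of finite boxes as functions of the phase.
Forman and VandenBoom \cite{FV} used it to prove localization and Cantor
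spectrum. Cao, Shi and Zhang \cite{CSZ} extended it to $\Z^d$ and obtained the
exponent $\frac12$ for the IDS up to a logarithmic factor. We know of no proof
of the full Theorem~\ref{main} other than the one in \cite{XGW}.

\subsection{The idea of the proof}

The IDS at $E$ measures the negative part of the operator minus $E$. By
Sylvester's law of inertia it is preserved by every congruence
$A\mapsto Q^*AQ$, unitary or not. We use this freedom to write the operator as
$\pm(f+W)$, where $W$ is tiny and $f$ is a function of the phase whose zeros lie
in \emph{one arc, on which $f$ is strictly convex}.

At each step we confine $W$ to a small neighbourhood of the zeros of $f$. If the
zeros are not resonant, the off-diagonal part of $W$ becomes much smaller. If
they are, a $2\times2$ block remains. This block is congruent to
$\pm\operatorname{diag}(F,-1)$, where $F$ is minus its determinant, and $F$ is
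again strictly convex. So only one shape has to be propagated.

Modulo $\Z+\alpha\Z$ and up to sign, the IDS is close to the distance $D$
between the zeros, and convexity makes $D^2$ Lipschitz in the energy. This puts
the density of states in weak $L^2$, and (1) and (3) follow by applying the
Hilbert transform. The square root in (2) appears where the zeros merge. Part
(4) follows from (2), homogeneity of the spectrum and the maximal inequality.

Several ingredients are borrowed. The alternation of resonant and non-resonant
steps, and the use of covariant matrices, follow Eliasson \cite{El1,El2}.
Lemma~\ref{cut} is a variant of the smooth Feshbach map \cite{BCFS}. Reduction
to a $2\times2$ determinant appears in \cite{Bo}, and Lemma~\ref{wronskian} is a
form of the eigenvalue separation lemma of \cite{FSW}. That the IDS is a
distance between two critical points was discovered in \cite{GWX}. The Hilbert
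transform links the IDS and the LE in \cite{GS}. Lemma~\ref{homog} follows an
argument used in \cite{LYZZ}, and Lemma~\ref{darboux} adapts the Darboux theorem
of Buczolich and Seuret \cite{BS} from intervals to homogeneous sets. What we
add is the convex normal form and the deduction of Theorem~\ref{main} from it.

Section~\ref{prelim} contains two basic lemmas and the statement of the
induction theorem. Section~\ref{gaps} treats the gaps, and
Section~\ref{proofmain} proves Theorem~\ref{main}. The induction theorem is
proved in Section~\ref{proofind}.

\subsection{Definitions and notation}

Constants $C$ depend only on $\alpha$ and $v$ unless we say otherwise. We write
$|\Omega|$ for Lebesgue measure, $B(t,r)=(t-r,t+r)$, and $\equiv$ for equality
modulo $1$. We rescale the energy, $t=E/\lambda$, and set
\[
H(x)=\lambda^{-1}H_{\lambda v,\alpha,x}=\lambda^{-1}\Delta+v,\qquad
\Sigma=\lambda^{-1}\Sigma^\lambda,\qquad \cL(t)=L(\lambda t).
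\]

Let $J$ be a compact interval of energies. A \emph{covariant matrix} is a
uniformly bounded family of operators on $\ell^2(\Z)$ with entries
\[
A(x,t)_{n,n+k}=A_k(x+n\alpha,t),\qquad (x,t)\in\T\times J,
\]
where the $A_k$ are real Borel functions. We call $x+n\alpha$ the \emph{phase of
the site} $n$. Functions on $\T\times J$ are identified with diagonal covariant
matrices. For $h>0$ put
\[
|A|_h=\sum_ke^{h|k|}\sup|A_k|,\qquad
\|A\|_h=\sum_ke^{h|k|}\|A_k\|_{C^2},\qquad
\|a\|_{C^2}=\sum_{i+j\le2}\frac{\sup|\p_x^i\p_t^ja|}{i!\,j!}.
\]
Both norms are complete, submultiplicative and invariant under $A\mapsto A^*$,
and both dominate the operator norm.

We say that $A$ \emph{lives on} $U\subset\T$ if $A_{n,n'}=0$ unless the phases
of $n$ and $n'$ both lie in $U$. A \emph{domain} is either $\T$ or a union of
two disjoint closed arcs of positive length. If $A$ lives on a domain $U$ and
$\|A\|_h<\infty$, then its entries vanish to second order when either phase is
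in $\p U$. Hence
\begin{equation}\label{module}
\|aA\|_h,\ \|Aa\|_h\le\|a\|_{C^2(U\times J)}\|A\|_h
\end{equation}
for every function $a$ that is $C^2$ on $U\times J$, whatever its values
elsewhere.

For fixed $t$ let $\tr A=\int_\T A(x,t)_{0,0}\,dx$. If $A=A^*$, let
$\ind A=\tr\mathbf 1_{(-\infty,0)}(A)$. Thus $\ind f=|\{x:f<0\}|$ for a function
$f$. The IDS is $N(t)=\ind(H-t)$, and $\nu=dN$ is the density of states measure.

\section{Preliminaries}\label{prelim}

\subsection{Classical facts}\label{classical}

\begin{itemize}
\item[(F1)] \cite{AS,CS} The function $N$ is continuous, the support of $\nu$ is
$\Sigma$, and for every real $t$ the Thouless formula
$\cL(t)=\log\lambda+\int\log|t-u|\,d\nu(u)$ holds.
\item[(F2)] \cite{JM,DS} On each gap $N\equiv m\alpha$ for some $m\in\Z$, called
the label of the gap.
\item[(F3)] \cite{Gr} The Hilbert transform is bounded on $L^p(\R)$ for
$1<p<\infty$, and hence, by real interpolation, on the weak space
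$L^{2,\infty}(\R)$.
\item[(F4)] \cite{Ma} Let $\mu$ be a finite Borel measure on $\R$. Then
$|\{t:\sup_r\mu(B(t,r))/2r>M\}|\le3\mu(\R)/M$. If
$\limsup_{r\to0}\mu(B(t,r))/2r\le M$ on a Borel set $\Omega$, then
$\mu(\Omega)\le M|\Omega|$.
\end{itemize}
By (F1), $\Sigma$ has no isolated points, $N$ takes different values on
different gaps, and $N$ pushes $\nu$ forward to Lebesgue measure on $[0,1]$.

\subsection{Two basic lemmas}

\begin{lemma}[Law of inertia]\label{inertia}
Let $A=A^*$, $A'=A'^*$ and $Q$ be covariant matrices. If $Q^*AQ\le A'$, then
$\ind A'\le\ind A$. In particular $\ind(Q^*AQ)=\ind A$ if $Q$ has a uniformly
bounded inverse.
\end{lemma}

\begin{proof}
Let $\Pi,\Pi'$ be the negative spectral projections of $A,A'$. If $u\ne0$ is in
the range of $\Pi'$, then $\langle Qu,AQu\rangle<0$, so $\Pi Qu\ne0$. Therefore
the partial isometry $V$ in the polar decomposition of $\Pi Q\Pi'$ satisfies
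$V^*V=\Pi'$ and $VV^*\le\Pi$. It is a covariant matrix, so
$\tr V^*V=\sum_k\int V_k^2\,dx=\tr VV^*$.
\end{proof}

\begin{lemma}\label{cut}
Let $U$ be a domain and $K\ge1$. Let $f,g,\chi$ be bounded functions with
$fg=1-\chi$, where $g$ and $\chi$ have norm at most $K$ in $C^2(U\times J)$. Let
$W=W^*$ live on $U$, with $\|W\|_h\le\varepsilon\le K^{-4}/20$. Then there are
$Y$ and $Z=Z^*$, living on $U$, such that
\[
(1+Y)^*(f+W)(1+Y)=f+\chi Z\chi,\qquad
\|Z\|_h\le2\varepsilon,\qquad\|Y\|_h\le2K^2\varepsilon .
\]
\end{lemma}

\begin{proof}
For $Z=Z^*$ living on $U$, put $Y=-\frac12gZ(1+\chi)$. Then
$fY=-\frac12(1-\chi)Z(1+\chi)$, so $fY+Y^*f=\chi Z\chi-Z$. The required identity
is thus equivalent to
\[
Z=\Psi(Z):=Y^*fY+(1+Y)^*W(1+Y).
\]
By \eqref{module}, $\|Y\|_h\le K^2\|Z\|_h$ and $\|fY\|_h\le2K^2\|Z\|_h$. On the
ball $\|Z\|_h\le2\varepsilon$ we get
$\|\Psi(Z)\|_h\le8K^4\varepsilon^2+\varepsilon(1+2K^2\varepsilon)^2\le
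2\varepsilon$, and $\Psi$ has Lipschitz constant at most
$8K^4\varepsilon+2K^2\varepsilon(1+2K^2\varepsilon)<1$. Since $\Psi(Z)$ is
symmetric and lives on $U$, the map $\Psi$ has a fixed point in this ball.
\end{proof}

\subsection{The induction theorem}

\begin{definition}
Let $t_0\in\Sigma$, let $\delta>0$ be small, and put $\ell=\log(1/\delta)$ and
$J=[t_0-\delta^{20},t_0+\delta^{20}]$. A \textbf{$\delta$-normal form} at $t_0$
is an identity of covariant matrices
\[
Q^*(H-t)Q=\sigma(f+W)\qquad\text{on }\T\times J,
\]
where $\sigma=\pm1$ and $f$ is a function, together with a domain $U$ and a
closed arc $I\subset U$ with $0<|I|<1$, such that the following hold.
\begin{itemize}
\item[(N1)] $\|f\|_{C^2(U\times J)}\le\delta^{-1}$. On $I\times J$ we have
$\p_x^2f\ge\delta$ everywhere, and $\sigma\p_tf\le-\delta$ wherever
$|f|\le\delta$.
\item[(N2)] $f\ge\delta$ on $\p I\times J$. For $x\notin I$ we have
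$|f(x,t)|\ge\delta$, and the sign of $f(x,t)$ does not depend on $t$.
\item[(N3)] $W=W^*$ lives on $U$, and $\|W\|_{1/\ell}\le\delta^{300}$.
\item[(N4)] $|Q|_{1/\ell}\le\delta^{-1}$ and $|Q^{-1}|_{1/\ell}\le\delta^{-1}$.
\end{itemize}
\end{definition}

Let $f^\circ=1$ on $I$ and $f^\circ=\sgn f$ off $I$. To a normal form we attach
\[
D(t)=|\{x\in I:f(x,t)<0\}|,\qquad
\theta=|\{x\in\T:\sigma f^\circ(x)<0\}|,\qquad
w=\frac{\sup_{I\times J}|\p_tf|}{\inf_{I\times J}\p_x^2f}.
\]
On a subinterval of $I$ of length $l$ where $f(\cdot,t)$ is monotone, it varies
by at least $\delta l^2/2$. Consequently
\begin{equation}\label{sublevel}
\{x\in I:|f(x,t)|\le\varepsilon\}\text{ is a union of at most two intervals of
length}\le2\sqrt{\varepsilon/\delta}.
\end{equation}

\begin{lemma}\label{ids}
For every $\delta$-normal form,
\begin{equation}\label{ND}
|N(t)-\theta-\sigma D(t)|\le\delta^{100},\qquad t\in J .
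\end{equation}
Moreover $D^2$ is $8w$-Lipschitz on $J$, and $\sigma D'\ge2\delta^2$ wherever
$D>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{inertia}, $N(t)$ lies between the two numbers
$\ind(\sigma f\pm\delta^{300})$. So does $\ind(\sigma f)=\theta+\sigma D(t)$.
Now \eqref{ND} follows from (N2) and \eqref{sublevel}.

The function $D$ is continuous, by \eqref{sublevel}. Where it is positive, it is
the distance between two simple zeros $x_1,x_2$ of $f(\cdot,t)$ in the interior
of $I$. Taylor's formula and (N1) give
$\frac12D\inf\p_x^2f\le|\p_xf(x_i,t)|\le\delta^{-1}$. By the implicit function
theorem,
\[
2\delta^2\le\sigma D'=\sum_{i=1,2}\frac{|\p_tf(x_i,t)|}{|\p_xf(x_i,t)|}
\le\frac{4w}{D}.\qedhere
\]
\end{proof}

We call a normal form \emph{resonant} if the set
\[
X=\{x\in I:|f(x,t_0)|\le2\delta^{19}\}
\]
meets $X+k\alpha$ for some $0<|k|\le\ell^3$.

\begin{theorem}[Induction theorem]\label{induction}
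There is $\lambda_1(\alpha,v)$ with the following property. For every
$\lambda>\lambda_1$ and $t_0\in\Sigma$ there is a sequence of $\delta_s$-normal
forms at $t_0$, $s\ge0$, with $\delta_0=\lambda^{-1/400}$, $\theta_0\in\{0,1\}$
and $w_0\le C$, such that:
\begin{itemize}
\item[(I)] If step $s$ is not resonant, then $\delta_{s+1}=\delta_s^2$, the data
$I,\sigma,\theta$ do not change, and
\[
\|f_{s+1}-f_s\|_{C^2(I_s\times J_{s+1})}\le\delta_s^{100},\qquad
w_{s+1}\le w_s+\delta_s .
\]
\item[(II)] If step $s$ is resonant, then $\ell_{s+1}=\ell_s^6$, and there are
$0<|k_s|\le\ell_s^3$ and $d_s\equiv k_s\alpha$ such that
\[
|D_s-d_s|\le2\delta_s^8<d_s\ \text{ on }J_s,\qquad
\theta_{s+1}=\theta_s+\sigma_sd_s,\qquad w_{s+1}\le\delta_s .
\]
\end{itemize}
\end{theorem}

The proof, in Section~\ref{proofind}, does not use the next two sections. From
now on $\lambda>\lambda_1$, and $\lambda_1$ is large.

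\section{Resonances and spectral gaps}\label{gaps}

Fix $t_0\in\Sigma$ and apply Theorem~\ref{induction}. Then
$\theta_s\equiv m_s\alpha$ for a unique integer $m_s$. We have $m_0=0$, and
$m_{s+1}\ne m_s$ exactly when step $s$ is resonant. Also
$|m_{s+1}|\le\sum_{j\le s}\ell_j^3\le2\ell_s^3$. Put
\[
\omega_m=\exp\big(-(|m|/2)^{1/3}\big).
\]
By (II) and \eqref{ND},
\begin{equation}\label{res}
|N(t_0)-\theta_{s+1}|\le\delta_s\le\omega_{m_{s+1}}
\qquad\text{if step $s$ is resonant.}
\end{equation}
Let $\cR$ be the set of $\vartheta\in[0,1]$ such that
$\|\vartheta-m\alpha\|_\T\le\omega_m$ for infinitely many $m$. It has measure
zero by the Borel--Cantelli lemma, and it is disjoint from $\Z+\alpha\Z$ by
\eqref{DC}.

\begin{lemma}\label{finite}
If $N(t_0)\notin\cR$, then only finitely many steps are resonant. For large $s$
the data $I_s,\sigma_s,\theta_s,m_s$ take constant values $I,\sigma,\theta,m$,
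and $w_s\le C\omega_m$.
\end{lemma}

\begin{proof}
If $s<s'$ are consecutive resonant steps, then
$0<\|(m_{s+1}-m_{s'+1})\alpha\|_\T\le2\delta_s$ by \eqref{res}. Infinitely many
resonant steps would therefore produce infinitely many different integers
$m_{s+1}$, and \eqref{res} would give $N(t_0)\in\cR$. If $j$ is the last
resonant step, then $w_s\le\sum_{i\ge j}\delta_i\le2\delta_j\le2\omega_m$ for
$s>j$. If no step is resonant, then $m=0$ and $w_s\le w_0+1\le C\omega_0$.
\end{proof}

In this situation $\delta_{s+1}=\delta_s^2$ for large $s$. So every $t\ne t_0$
close to $t_0$ determines a large $s$ with
\begin{equation}\label{scale}
\delta_s^{40}<r\le\delta_s^{20},\qquad r:=|t-t_0| .
\end{equation}

\begin{theorem}\label{gap}
Let $t_0\in\Sigma$ and $N(t_0)\equiv m\alpha$. Then $t_0$ is an endpoint of a
gap $G$, and $\nu(B(t_0,r))\ge c\sqrt r$ for some $c=c(t_0)>0$ and all small
$r$. If $m\ne0$, then $|G|\le\omega_m$.
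\end{theorem}

\begin{proof}
Lemma~\ref{finite} applies. Let $s_0$ be such that no step $s\ge s_0$ is
resonant. By \eqref{ND}, the number $d=\sigma(N(t_0)-\theta)$ satisfies
$|D_s(t_0)-d|\le\delta_s^{100}$ for $s\ge s_0$. Hence $0\le d\le|I|<1$. Suppose
that $d>0$. Then $d\equiv k\alpha$ for a fixed $k\ne0$. For large $s$, if $y$ is
the left zero of $f_s(\cdot,t_0)$, then $y+d$ is within $\delta_s^{100}$ of the
right zero, so $y,y+d\in X_s$. This makes step $s$ resonant, which is false.
Thus $d=0$, so $N(t_0)=\theta$, and $m$ is the final value of $m_s$.

It follows that
\begin{equation}\label{min}
\big|\min_If_s(\cdot,t_0)\big|\le\delta_s^{99},\qquad s\ge s_0 .
\end{equation}
Indeed, the lower bound holds because $D_s(t_0)\le\delta_s^{100}$ and
$|\p_xf_s|\le\delta_s^{-1}$. If the upper bound failed, then $f_s+W_s$ would be
invertible at $t_0$, and so would $H-t_0$.

Put $a=\delta_{s_0}$. By (I), $f_s$ is within $2a^{100}$ of $f_{s_0}$ in
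$C^2(I\times J_s)$. Hence, on $I\times J_s$,
\begin{equation}\label{unif}
\p_x^2f_s\le3/a,\qquad\text{and}\qquad
\sigma\p_tf_s\le-a/2\ \text{ wherever }|f_s|\le a/2 .
\end{equation}
Take $t$ close to $t_0$, and $r,s$ as in \eqref{scale}. For $x\in I$, the value
$f_s(x,\cdot)$ changes by at most $\delta_s^{19}<a/8$ between $t_0$ and $t$. So
either $f_s(x,t_0)>a/4$ and $f_s(x,t)>a/8$, or the second bound in \eqref{unif}
holds at $x$ all the way from $t_0$ to $t$. We combine this with \eqref{min}.
\begin{itemize}
\item If $\sigma(t-t_0)<0$, then $f_s(\cdot,t)\ge ar/4>\delta_s^{300}$ on $I$.
So $f_s+W_s$ is invertible, and $t\notin\Sigma$.
\item If $\sigma(t-t_0)>0$, then $\min_If_s(\cdot,t)\le-ar/4$. The first bound
in \eqref{unif} gives $D_s(t)\ge a\sqrt r/2$, and \eqref{ND} gives
$|N(t)-N(t_0)|\ge a\sqrt r/4$.
\end{itemize}
This proves the first two assertions.

If $m\ne0$, there is a last resonant step $j$. By (II), $D_j>0$ on $J_j$, so
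$|D_j(t_0\pm\delta_j^{20})-D_j(t_0)|\ge2\delta_j^{22}$ by Lemma~\ref{ids}. Then
\eqref{ND} gives $N(t_0\pm\delta_j^{20})\ne N(t_0)$. Since $N$ is constant on
$\overline G$, we get $|G|\le\delta_j^{20}\le\omega_m$ from \eqref{res}.
\end{proof}

By (F2), Theorem~\ref{gap} applies to every endpoint of every gap.

\section{The proof of the main theorem based on a sharp estimate of the density
of states}\label{proofmain}

\subsection{A sharp estimate on the density of states}

\begin{lemma}\label{weak}
For every Borel set $\Omega\subset\R$ we have $\nu(\Omega)\le C|\Omega|^{1/2}$.
\end{lemma}

\begin{proof}
For $\nu$-almost every $t_0$ we have $t_0\in\Sigma$ and
$N(t_0)\notin\cR\cup(\Z+\alpha\Z)$. Fix such a point, and let $\theta$ and $m$
be as in Lemma~\ref{finite}. With $r,s$ as in \eqref{scale}, Lemma~\ref{ids}
gives
\[
\big|(N(t)-\theta)^2-(N(t_0)-\theta)^2\big|\le8w_sr+4\delta_s^{100}
\le C\omega_mr+4r^2 .
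\]
Factor the left side, divide by $r$ and let $t\to t_0$. We obtain
\[
N^*(t_0):=\limsup_{t\to t_0}\frac{|N(t)-N(t_0)|}{|t-t_0|}
\le\frac{C\omega_m}{\|N(t_0)-m\alpha\|_\T}.
\]
Since $N$ pushes $\nu$ forward to Lebesgue measure,
\[
\nu\{N^*>M\}\le\sum_{m\in\Z}
\big|\{\vartheta\in[0,1]:\|\vartheta-m\alpha\|_\T<C\omega_m/M\}\big|\le C/M .
\]
By (F4), $\nu(\Omega)\le M|\Omega|+C/M$ for all $M>0$. Now optimize in $M$.
\end{proof}

\subsection{The proof of (1) and (3) of Theorem~\ref{main}}

By Lemma~\ref{weak}, $\nu$ has a density $\varrho$. Taking
$\Omega=\{\varrho>M\}$ shows that $|\{\varrho>M\}|\le CM^{-2}$. As $\varrho$ has
compact support, it also lies in $L^{3/2}$. By (F1),
$\cL=\log\lambda+\log|\cdot|*\varrho$. So $\cL$ is continuous, and its
distributional derivative is $\pi$ times the Hilbert transform of $\varrho$. By
(F3), $\cL$ is locally absolutely continuous and $|\{|\cL'|>M\}|\le CM^{-2}$.
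Consequently
\[
\int_\Omega|\cL'|\le\int_0^\infty\min\{|\Omega|,CM^{-2}\}\,dM\le C|\Omega|^{1/2}.
\]
The substitution $E=\lambda t$ gives (3) and (1).\qed

\subsection{The proof of (2) of Theorem~\ref{main}}

Suppose that $(t_1,t_2)$ meets $\Sigma$. Then $N(t_1)<\vartheta<N(t_2)$ for some
$\vartheta\in\Z+\alpha\Z$. The smallest solution of $N(t)=\vartheta$ lies in
$\Sigma\cap(t_1,t_2)$, and it is an endpoint of a gap by Theorem~\ref{gap}. So
the endpoints are dense.

Let $t_0$ be an endpoint. The two sides are treated alike, so assume that
$(t_0-l,t_0)\cap\Sigma=\emptyset$ for some $l>0$. For $0<r<l/2$, (F1) gives
\[
\cL(t_0-r)-\cL(t_0)=\int\log\Big|1+\frac r{u-t_0}\Big|\,d\nu(u).
\]
The integrand is positive for $u>t_0$, at least $\log2$ on $(t_0,t_0+r)$, and at
least $-2r/l$ for $u\le t_0-l$. By Theorem~\ref{gap}, the integral is at least
$c\sqrt r\log2-2r/l$ for small $r$.\qed

\subsection{The proof of (4) of Theorem~\ref{main}}

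\begin{lemma}\label{homog}
There is $r_0>0$ such that $|\Sigma\cap B(t,r)|\ge r/2$ for all $t\in\Sigma$ and
$0<r\le r_0$.
\end{lemma}

\begin{proof}
Let $r$ be small and $K=r^{-1/(3\tau)}$. Suppose that $(t-r,t)$ and $(t,t+r)$
meet gaps with labels $m$ and $m'$, both of modulus at most $K$. The values of
$N$ on these gaps differ by a positive amount, which is at most $Cr^{1/2}<1$ by
Lemma~\ref{weak}. Hence $m\ne m'$, and \eqref{DC} gives
$\gamma(2K)^{-\tau}\le Cr^{1/2}$. This is false for small $r$. So one of the two
intervals meets only gaps with $|m|>K$. Each nonzero label belongs to at most
one gap. By Theorem~\ref{gap}, these gaps have total length at most
$\sum_{|m|>K}\omega_m\le r/2$.
\end{proof}

Fix $\beta\in(\frac12,1)$. Put $\phi(t,r)=r^{-\beta}\nu(B(t,r))$, which is
continuous for $r>0$, and $\Phi(t)=\sup_{r>0}\phi(t,r)$.

\begin{lemma}\label{darboux}
There is $t_*\in\Sigma$ with $\Phi(t_*)<\infty$ and
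$\limsup_{r\to0}\phi(t_*,r)>0$.
\end{lemma}

\begin{proof}
Call $t\in\Sigma$ \emph{regular} if $N$ has a finite derivative at $t$. Almost
every point of $\Sigma$ is regular. At such a point $\phi(t,r)\to0$ as $r\to0$,
and $\Phi(t)<\infty$. We claim that for every regular $t$ and $0<\zeta\le1$
there are a regular $t'$ and $0<r'<\zeta$ with
\begin{equation}\label{claim}
|t'-t|<\zeta,\qquad\nu(B(t',2r'))\ge(r')^\beta,\qquad
\Phi(t')\le\max\{40,(1+\zeta)\Phi(t)\}.
\end{equation}

Choose $0<\rho<\min\{\zeta/2,r_0\}$ so that $\phi(t,r)<\frac13$ for
$r\le4\rho/\zeta$, and choose an endpoint $e\in B(t,\rho)$ of a gap. For
$\rho\le r\le2\rho$ we have $B(e,r)\subset B(t,3\rho)$, so $\phi(e,r)<1$. On the
other hand, $\phi(e,r)\to\infty$ as $r\to0$, by Theorem~\ref{gap}. Hence there
is $r'<\rho$ such that $\phi(e,r')=1$ and $\phi(e,r)\le1$ for
$r'\le r\le2\rho$.

Apply the maximal inequality (F4) to the restriction of $\nu$ to $B(e,2r')$,
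whose mass is at most $2(r')^\beta$. Outside a set of measure at most
$\frac3{10}r'$, the points $t'\in B(e,r')$ satisfy
$\nu(B(t',r))\le40r(r')^{\beta-1}$ for all $r\le r'$. By Lemma~\ref{homog}, one
of these points $t'$ is regular. The first two conditions in \eqref{claim} are
clear. For the third, note that
\[
\phi(t',r)\le
\begin{cases}
40,& r\le r',\\
2\phi(e,2r)\le2,& r'\le r\le\rho,\\
(1+2\rho/r)\,\phi(t,r+2\rho),& r\ge\rho .
\end{cases}
\]
The last expression is at most $1$ if $r\le2\rho/\zeta$, and at most
$(1+\zeta)\Phi(t)$ otherwise. This proves the claim.

Start with a regular $t_1$ and $\zeta_1=1$. Given $(t_j,\zeta_j)$, let
$(t_{j+1},r_j)$ be the pair provided by the claim, and put
$\zeta_{j+1}=r_j/2<\zeta_j/2$. Then $t_j$ converges to some $t_*\in\Sigma$, and
$|t_*-t_{j+1}|\le r_j$. Hence $\nu(B(t_*,3r_j))\ge r_j^\beta$ for all $j$. Since
$\phi$ is continuous and $\prod(1+\zeta_j)<\infty$, we also have
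$\Phi(t_*)\le\sup_j\Phi(t_j)<\infty$.
\end{proof}

We show that $E'=\lambda t_*$ satisfies (4). In the rest of this section
constants may depend on $t_*$ and on the exponents. Let $r=|y|$ be small. By
(F1),
\[
|\cL(t_*+y)-\cL(t_*)|\le\int\big|\log|t_*+y-u|-\log|t_*-u|\big|\,d\nu(u).
\]
Off $B(t_*,2r)$ the integrand is at most $2r/|u-t_*|$. As $\Phi(t_*)<\infty$, a
dyadic decomposition bounds this part by $Cr^\beta$. On $B(t_*,2r)$ we bound the
two logarithms separately. Each has modulus at most $2\log(1/r)$ outside the
$r^2$-neighbourhood of its singularity, and that neighbourhood contributes at
most $Cr\log(1/r)$ by Lemma~\ref{weak}. Therefore
$|\cL(t_*+y)-\cL(t_*)|\le Cr^\beta\log(1/r)$, and the lower limit in (4) is at
least $\beta$.

Suppose that it is larger. Then, for some $\beta'\in(\beta,1)$, the bound
$|\cL(t_*+y)-\cL(t_*)|\le C|y|^{\beta'}$ holds for small $y$. It extends to all
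real $y$, because $\cL$ is continuous and grows logarithmically. Integrating the
Thouless formula against the Poisson kernel, we find
\[
\frac{\log2}2\,\nu(B(t_*,r))\le\int\log\frac{|t_*+ir-u|}{|t_*-u|}\,d\nu(u)
=\frac1\pi\int\frac{r\,(\cL(t_*+y)-\cL(t_*))}{y^2+r^2}\,dy\le Cr^{\beta'} .
\]
This contradicts $\limsup_{r\to0}\phi(t_*,r)>0$.\qed

\section{The proof of Theorem~\ref{induction} (the induction theorem)}
\label{proofind}

Throughout this section $\delta\le\delta_0=\lambda^{-1/400}$, so that
$\log\lambda\le400\ell$. Every smallness condition below holds once $\ell$
exceeds a constant depending only on $\alpha$ and $v$. This determines
$\lambda_1$.

\subsection{The initial step}

Let $o=\max v-\min v$. Choose $\sigma$ with $\sigma t_0\le\max(\sigma v)-o/2$,
and put
\[
U=\T,\qquad I=\{x:\sigma v(x)\le\max(\sigma v)-o/4\}.
\]
Then $I$ is a closed arc, and the only critical point in it is the
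non-degenerate minimum of $\sigma v$. So there is $\Gamma=\Gamma(v)>0$ with
$\sigma v''+\Gamma(v')^2>0$ on $I$. With $u=\sigma(v-t)$, define
\[
f=e^{\Gamma u}-1,\qquad Q=\Big(\frac{e^{\Gamma u}-1}{u}\Big)^{1/2},\qquad
W=\sigma\lambda^{-1}Q\Delta Q .
\]
Here $Q$ is a smooth positive function of $u$, and $Q(H-t)Q=\sigma(f+W)$. We
have
\[
\p_x^2f=\Gamma e^{\Gamma u}\big(\sigma v''+\Gamma(v')^2\big),\qquad
\sigma\p_tf=-\Gamma e^{\Gamma u},\qquad\|W\|_1\le C\lambda^{-1}.
\]
Moreover $|u|\le C$ everywhere, and $u\ge o/5$ off the interior of $I$. Hence
this is a $\delta_0$-normal form with $w_0\le C$. Since $f^\circ=1$ everywhere,
$\theta_0\in\{0,1\}$.

\subsection{Confining the perturbation}

Let a $\delta$-normal form be given. The data of the next one carry the
subscript $+$. Fix a smooth function $\chi_0$ that equals $1$ on
$[-\frac12,\frac12]$ and vanishes off $(-1,1)$. Put $g_0(u)=(1-\chi_0(u))/u$ and
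\[
\chi=\chi_0(f/\delta^{19}),\qquad g=\delta^{-19}g_0(f/\delta^{19}).
\]
Then $fg=1-\chi$, and by (N1) the norms of $\chi$ and $g$ in $C^2(U\times J)$
are at most $C\delta^{-59}$. Apply Lemma~\ref{cut} with $K=\delta^{-60}$,
$\varepsilon=\delta^{300}$ and $h=1/\ell$. With $\tilde Q=Q(1+Y)$ and
$V=\chi Z\chi$ we get
\begin{equation}\label{conf}
\tilde Q^*(H-t)\tilde Q=\sigma(f+V),\qquad
\|V\|_{1/\ell}\le2\delta^{180},\qquad
|\tilde Q^{\pm1}|_{1/\ell}\le2\delta^{-1}.
\end{equation}
On $I\times J$ we have $|f(x,t)-f(x,t_0)|\le\delta^{19}$. Together with (N2),
this shows:
\begin{equation}\label{offX}
\text{if }x\notin X,\text{ then }|f(x,t)|>\delta^{19}\text{ on }J,
\text{ with a sign independent of }t.
\end{equation}
In particular $V$ lives on $X$. By \eqref{sublevel}, $X$ is a union of at most
two intervals of length at most $3\delta^9$. By (N1) and (N2), its distance from
$\p I$ is at least $\delta^2/2$.

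\subsection{The non-resonant case}

Here $V_k=0$ for $0<|k|\le\ell^3$. Keep $\sigma,I,U$, and set
\[
\delta_+=\delta^2,\qquad Q_+=\tilde Q,\qquad f_+=f+V_0,\qquad W_+=V-V_0 .
\]
Since $\ell_+=2\ell$, we have
$\|W_+\|_{1/\ell_+}\le e^{-\ell^2/2}\|V\|_{1/\ell}\le\delta_+^{300}$, which is
(N3). Conditions (N1), (N2) and (N4) follow at once from \eqref{conf}, and
$\theta_+=\theta$ because $f_+=f$ off $X$. Finally $w\le\delta^{-2}$, so
$w_+\le(w+\delta^{99})/(1-\delta^{99})\le w+\delta$. This proves (I).

\subsection{The resonant case}

Identify $I$ with a real interval. There are two points $y<y+d$ in $X$ with
$d\equiv k\alpha$ and $0<|k|\le\ell^3$. By \eqref{DC},
$d\ge\gamma\ell^{-3\tau}\ge\delta^{1/2}$. Put
\[
I_1=[y-\delta^8,y+\delta^8],\qquad I_2=I_1+d,\qquad U_+=I_1\cup I_2,\qquad
\eta=e^{-\ell^5},\qquad\delta_+=e^{-\ell^6}=\eta^{\ell}.
\]
The arcs $I_1,I_2\subset I$ are disjoint, and $X$ lies in the interior of $U_+$.

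\subsubsection{The resonant block}
The sites with phase in $U_+$ form pairs $(n,n+k)$, where $n$ has phase in
$I_1$. Two sites $n,n'$ with phases in $I_1$ satisfy
$\|(n-n')\alpha\|_\T\le2\delta^8$. So by \eqref{DC} different pairs are more
than $\ell^8$ apart. Write $f+V=T+R$, where $T$ consists of the diagonals $0$
and $\pm k$. Then $R$ lives on $U_+$, and $R_j=0$ for $|j|\le\ell^8$. Hence
\begin{equation}\label{R}
\|R\|_{1/(2\ell)}\le e^{-\ell^7/2}.
\end{equation}
The matrix $T$ is a direct sum. It equals $f$ on the unpaired sites, and on a
pair whose first site has phase $x\in I_1$ it equals
\[
M(x,t)=\begin{pmatrix}f_1&b\\b&f_2\end{pmatrix},\qquad
f_1=(f+V_0)(x,t),\quad f_2=(f+V_0)(x+d,t),\quad b=V_k(x,t).
\]

On $U_+\times J$ we have $|f|\le2\delta^7$. For $x\in I_1$, convexity gives
$f(x+d,t)\ge f(x,t)+d\,\p_xf(x,t)+\delta d^2/2$, so
$\p_xf(x,t)\le4\delta^7/d-\delta d/2\le-2\delta^2$. In the same way
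$\p_xf(x+d,t)\ge2\delta^2$. Using (N1) and \eqref{conf}, we obtain on
$I_1\times J$
\begin{equation}\label{M}
\begin{gathered}
|f_i|\le3\delta^7,\qquad\|f_i\|_{C^2}\le2\delta^{-1},\qquad
\|b\|_{C^2}\le\delta^{100},\\
\p_xf_1\le-\delta^2,\qquad\p_xf_2\ge\delta^2,\qquad
\sigma\p_tM\le-\tfrac\delta2\,\mathrm{Id}.
\end{gathered}
\end{equation}
Since $|f_i(y,t)|\le4\delta^{19}$, it follows that
\begin{equation}\label{ends}
\mp f_1\ge\delta^{10}/2\quad\text{and}\quad\pm f_2\ge\delta^{10}/2
\qquad\text{at }x=y\pm\delta^8 .
\end{equation}
As $V_0=0$ on $\p U_+$, the convex function $f(\cdot,t)$ changes sign in each of
$I_1$ and $I_2$. So it is negative between them and positive on the rest of
$I\setminus U_+$, and $|D(t)-d|\le2\delta^8<d$.

The next convex function is $F=-\det M=b^2-f_1f_2$. In
\[
\p_x^2F=-2\,\p_xf_1\,\p_xf_2-f_1\p_x^2f_2-f_2\p_x^2f_1+\p_x^2(b^2),
\]
the first term is at least $2\delta^4$ and the others are $O(\delta^6)$. Thus
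\eqref{M} and \eqref{ends} give
\begin{equation}\label{F}
\p_x^2F\ge\delta^4,\qquad|\p_tF|\le C\delta^6,\qquad
\|F\|_{C^2}\le C\delta^{-2},\qquad
F\ge\delta^{20}/4\ \text{ on }\p I_1\times J .
\end{equation}

\subsubsection{The block does not vanish}
By \eqref{ends} there is $x_*\in I_1$ with $f_1(x_*,t_0)=f_2(x_*,t_0)$.

\begin{lemma}\label{wronskian}
We have $\|M(x_*,t_0)\|=|f_1(x_*,t_0)|+|b(x_*,t_0)|\ge\eta$.
\end{lemma}

\begin{proof}
Evaluate everything at $(x_*,t_0)$. The eigenvalues of $M$ are $f_1\pm b$, which
gives the equality. Suppose that $\|M\|<\eta$. For a unit vector $z\in\R^2$ put
$\psi_z=\tilde Q(z_1e_0+z_2e_k)$, where $(e_n)$ is the standard basis. By
\eqref{conf} and \eqref{R},
\begin{equation}\label{psi}
\frac\delta2\le\|\psi_z\|\le\frac2\delta,\qquad
\|(H-t_0)\psi_z\|\le\frac{4\eta}\delta,\qquad
\sum_{|n|>2\ell^3}|\psi_z(n)|\le\frac4\delta\,e^{-\ell^2}.
\end{equation}
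Let $\psi=\psi_{(1,0)}$ and $\varphi=\psi_{(0,1)}$. Green's formula gives
\[
|\psi(0)\varphi(1)-\psi(1)\varphi(0)|
=\lambda\Big|\sum_{n\le0}\big(\psi\,(H-t_0)\varphi-\varphi\,(H-t_0)\psi\big)(n)
\Big|\le16\lambda\eta\delta^{-2}\le\eta^{2/3}.
\]
The left side is the modulus of the determinant of the linear map
$z\mapsto(\psi_z(0),\psi_z(1))$. So some unit vector $z$ satisfies
$|\psi_z(0)|,|\psi_z(1)|\le\eta^{1/3}$. The three-term recurrence, whose
inhomogeneous term is controlled by \eqref{psi}, then yields
$|\psi_z(n)|\le(C\lambda)^{|n|}\eta^{1/3}$ for all $n$. For $|n|\le2\ell^3$ this
is at most $e^{C\ell^4-\ell^5/3}$. Together with the last bound in \eqref{psi},
it contradicts $\|\psi_z\|\ge\delta/2$.
\end{proof}

\subsubsection{Diagonalizing the block}
Choose signs $\kappa,\varsigma\in\{\pm1\}$ such that
\[
a:=-\kappa f_1(x_*,t_0)\ge0,\qquad b_*:=\varsigma\kappa\,b(x_*,t_0)\ge0 .
\]
By Lemma~\ref{wronskian}, $a+b_*\ge\eta$. We first find a vector on which
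$\kappa M$ is negative. For $x\in I_1$ put
\[
\xi=\kappa(x-x_*)/\eta^2,\qquad\rho=\sqrt{1+\xi^2}-\xi,\qquad
u=(\rho^{-1/2},\,-\varsigma\rho^{1/2})^{\mathsf T},\qquad
q=-\kappa\langle u,Mu\rangle .
\]
Let $t=t_0$ and $\xi\ge0$. Then $\rho^{-1}\ge1$ and $\rho\xi\le\frac12$. By
\eqref{M}, $\kappa f_1\le-a-\delta^2|x-x_*|$ and
$\kappa f_2\le-a+2\delta^{-1}\eta^2\xi$. Therefore
\begin{align*}
-q&=\rho^{-1}\kappa f_1+\rho\,\kappa f_2-2\varsigma\kappa b\\
&\le-(\rho^{-1}+\rho)a-\delta^2|x-x_*|+\delta^{-1}\eta^2-2b_*
+2\delta^{100}|x-x_*|\le-2\eta+\delta^{-1}\eta^2\le-\eta .
\end{align*}
For $\xi\le0$ the same estimate holds, with $(f_1,f_2,\rho,\xi)$ replaced by
$(f_2,f_1,\rho^{-1},-\xi)$. Since $\|u\|_{C^2}\le\eta^{-C}$ and
$|J_+|=2\eta^{20\ell}$, we conclude that $q\ge\eta/2$ on $I_1\times J_+$.

Let $O$ be the rotation by $\pi/2$. Let $P$ be the matrix with columns
$p=q^{-1/2}OMu$ and $q^{-1/2}u$. The identity $MOM=(\det M)\,O$ gives
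\begin{equation}\label{P}
P^*MP=\kappa\begin{pmatrix}F&0\\0&-1\end{pmatrix},\qquad|\det P|=1,\qquad
\|P^{\pm1}\|_{C^2(I_1\times J_+)}\le\eta^{-C}.
\end{equation}
In particular $\kappa F=\langle p,Mp\rangle$, $|p|\ge\eta^C$ and
$|Mp|\le\eta^{-C}|F|$. So wherever $|F|\le\delta_+$, \eqref{M} gives
\begin{equation}\label{Ft}
\sigma\kappa\,\p_tF=\sigma\langle p,(\p_tM)p\rangle
+2\sigma\langle\p_tp,Mp\rangle\le-\eta^{C}+\eta^{-C}\delta_+\le-\delta_+ .
\end{equation}

\subsubsection{The new normal form}
Let $\bP$ be the covariant matrix that equals $P(x,t)$ on each pair whose first
site has phase $x$, and equals the identity on the unpaired sites. Define
\[
\sigma_+=\sigma\kappa,\quad I_+=I_1,\quad Q_+=\tilde Q\bP,\quad
W_+=\kappa\,\bP^*R\,\bP,\quad
f_+=\begin{cases}F&\text{on }I_1,\\-1&\text{on }I_2,\\
\kappa f&\text{off }U_+.\end{cases}
\]
By \eqref{conf} and \eqref{P}, $Q_+^*(H-t)Q_+=\sigma_+(f_++W_+)$ on
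$\T\times J_+$. Conditions (N1) and (N2) follow from \eqref{offX}, \eqref{F} and
\eqref{Ft}. Also \eqref{F} gives $w_+\le C\delta^2\le\delta$.

We have $\bP=\sum_{j\in\{0,\pm k\}}\bP_jS^j$, where $S$ is the shift,
$|k|\le\ell_+$, and the functions $\bP_j$ have norm at most $\eta^{-C}$ in
$C^2(U_+\times J_+)$. The same is true of $\bP^{-1}$. The matrix $W_+$ lives on
$U_+$, because $R$ does and $\bP$ preserves the pairs. Hence \eqref{module},
\eqref{conf} and \eqref{R} give
\[
\|W_+\|_{1/\ell_+}\le\eta^{-C}e^{-\ell^7/2}\le\delta_+^{300},\qquad
|Q_+^{\pm1}|_{1/\ell_+}\le\eta^{-C}\le\delta_+^{-1}.
\]
These are (N3) and (N4).

Finally we compare $\sigma_+f_+^\circ$ with $\sigma f^\circ$. They differ
exactly on the interval between $I_1$ and $I_2$ and on one of the two arcs
$I_1,I_2$. This set has measure $d$, and on it the sign changes from $\sigma$ to
$-\sigma$. Thus $\theta_+=\theta+\sigma d$. This proves (II), and completes the
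proofs of Theorems~\ref{induction} and~\ref{main}.\qed

\end{document}
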